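\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.05in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\R}{\mathbb R}
\newcommand{\Q}{\mathbb Q}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cH}{\mathcal H}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cO}{\mathcal O}
\newcommand{\cP}{\mathcal P}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fP}{\mathfrak P}
\newcommand{\Eu}{\mathsf E}
\newcommand{\di}{\partial}
\DeclareMathOperator{\Pf}{Pf}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\Res}{Res}

\title{A Complete Characterization of Massless Renormalization Cocycles on Configuration Spaces}
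\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Nikolov described the anomalies of Euclidean renormalization by cocycles that obey a system of cohomological equations. He showed that a solution which differs from a cocycle by an exact term is again a cocycle. For massless propagators in any dimension $D\geqslant2$ we determine exactly which solutions are cocycles. On the algebra of amplitudes with logarithms they are the normalized solutions that satisfy a positivity condition. Equivalently, they are the normalized solutions that extend to an algebra of iterated finite part integrals. We prove that this algebra has the de Rham cohomology of the configuration space, which solves Nikolov's extension problem in every dimension. We also find the smallest ring in which all anomalies can be made to lie: it is the rational span of the residues of primitively divergent amplitudes.
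\end{abstract}

\tableofcontents

\section{Introduction}

Renormalization in configuration space turns Feynman amplitudes, which are smooth functions of distinct points, into distributions. This operation cannot commute with all partial derivatives, and the commutators give rise to the anomalies, the beta function among them. Nikolov \cite{N09} organized the commutators into a sequence $\gamma_2,\gamma_3,\dots$ of \emph{renormalization cocycles} and derived recursive \emph{cohomological equations} for them. His main theorem \cite[Theorem 3.1]{N09} says that a solution of the $n$th equation is a renormalization cocycle, provided that it differs from a known cocycle by an exact term. To test this proviso one must already know a cocycle. Here we replace it by conditions which are necessary and sufficient, and which refer to no renormalization chosen in advance.

\subsection{Motivation and earlier work}

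On rational amplitudes the proviso cannot simply be dropped. The obstruction is a de Rham cohomology group, of degree one below the top, of a complement of complex quadrics. In \cite[Sect.~3.4]{N09} Nikolov therefore asked for a differential extension of the rational amplitudes on which this group vanishes, while the equations keep their algebraic form. He also asked which transcendental numbers the anomalies contain. The algebra of all tempered smooth functions has the required vanishing \cite{N07}, but the algebraic form of the equations is lost on it. For $D=2$ the quadrics are reducible, and a solution based on Brown's theorem on multiple polylogarithms \cite{B} is outlined in \cite{N09b}. We know of no solution for $D\geqslant3$.

We obtain three results, valid for all $D\geqslant2$.

First, we construct such an extension $\cA$. It has countable dimension, its elements are holonomic functions, and it is closed under short distance expansions. Its de Rham cohomology is that of the real configuration space, and it is the smallest extension with the fibrewise form of this property (Theorem~\ref{th:dR}). On $\cA$ the normalized solutions of the equations are in bijection with the renormalizations (Theorem~\ref{th:bij}).

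Second, the extension can be traded for inequalities. On the elementary algebra of amplitudes with logarithms, a normalized solution is a cocycle if and only if it assigns nonnegative residues to nonnegative primitively divergent amplitudes. The two characterizations form our main result, Theorem~\ref{th:main}.

Third, the values of the cocycles span, in every scheme, at least the ring $\cP$ of constants of $\cA$, and there is a scheme in which they span exactly $\cP$. This ring is spanned by convergent Feynman periods of dimension $D$ (Theorem~\ref{th:ring}). Thus subdivergences need not produce any new numbers.

Several ideas are borrowed. Correcting a cohomology by adjoining integrals over additional points goes back to Kontsevich \cite{K}. Three-point functions of this kind are the graphical functions of \cite{BS}, and a de Rham theorem for a different class of integrals, the constructible functions, is proved in \cite{HKO}. Finite parts with several singular points are studied in \cite{BF}. Our Lemma~\ref{lm:fp} is a form of the singular asymptotics lemma \cite{BrS} and of the push-forward theorem \cite{M}. Residues of primitive amplitudes are treated in \cite{NST}. A reduction to convergent integrals in Schwinger parameters, which shifts the dimension, is given in \cite{MPS}; our Lemma~\ref{lm:red} keeps $D$ fixed. Positivity was combined with integration by parts by Zeng \cite{Z}, who obtained bounds on Feynman integrals and observed their convergence numerically.

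Section~\ref{se2} constructs $\cA$. Section~\ref{se3} states and proves the theorems, and ends with the questions that we leave open.

\medskip\noindent
\emph{Some common notations.} Put $V=\R^D$, and let $\nu=2$ for even $D$ and $\nu=1$ for odd $D$. All integrals over $V$, and all fluxes through spheres in $V$, are divided by the area of the unit sphere. Functions are identified with distributions accordingly, so that $K(x)=x/|x|^D$ has divergence $\delta$. The mean of $g$ over the unit sphere of $V$ is $\langle g\rangle$. The Euler vector field is $\Eu$. A function, distribution or form has \emph{weight} $a\in\mathbb Z$ if it is killed by a power of $\Eu-a$, and it is \emph{homogeneous} if the first power suffices. Here $\Eu$ acts on forms by the Lie derivative. Algebras are over $\Q$, and $\R\cB$ is the real span of $\cB$.

\section{Amplitudes and their finite part integrals}\label{se2}

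\subsection{Preliminary notions}

For a finite set $S\subset\mathbb N$ let $E_S=V^S/V$ and $N_S=D(|S|-1)$, and let $F_S\subset E_S$ be the set of configurations of distinct points. An index $n$ stands for $S=\{1,\dots,n\}$, and $N=N_n$. With $x_{jk}=x_j-x_k$ put
\[
\cO_S=\Q\bigl[x^\mu_{jk},\,|x_{jk}|^{\pm\nu}\bigr],\qquad \cL_S=\cO_S\bigl[\log|x_{jk}|\bigr]\qquad(j,k\in S,\ j\ne k).
\]
A \emph{propagator algebra} $\cB$ is given by an algebra $\Q[x]\subseteq\cB_2\subseteq\cL_2$ that is stable under derivatives and under $x\mapsto-x$. Then $\cB_S$ is generated by the functions $G(x_{jk})$, $G\in\cB_2$. This includes $\cO$, $\cL$ and the two basic examples of \cite{N09}. Note that $\R\cB_S=\R\otimes\cB_S$.

A \emph{nest} on $S$ is a family of subsets with at least two elements, containing $S$, any two of which are nested or disjoint. Together with the singletons it forms a tree; $U^+$ denotes the parent of $U$. For a member $U$ consider the collection of vectors $x_{\min C}-x_{\min U}$, where $C$ runs over the children of $U$. Let $r_U$ be its length and $\theta_U$ its direction. Put $t_U=r_U/r_{U^+}$, with $r_{S^+}=1$. The $(t_U,\theta_U)$ are the standard coordinates on the Fulton--MacPherson blow-up $\widehat F_S$ of $E_S$ \cite{FM,AS}. This is a manifold with corners with interior $F_S$, and its map to $E_S$ is proper. Each of its points determines a nest, whose members $U\neq S$ satisfy $t_U=0$ at that point.

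A function on $F_S$ is \emph{log-smooth} if near every point of $\widehat F_S$ it is a finite sum of terms
\[
h\prod_U t_U^{a_U}\log^{b_U}t_U,\qquad a_U\in\mathbb Z,\quad b_U\geqslant0,\quad h\text{ smooth}.
\]
These functions form a differential algebra containing $C^\infty(E_S)$. It also contains $\cL_S$, because $|x_{jk}|$ is a smooth positive multiple of $\prod_{U\ni j,k}t_U$.

For $T\subseteq S$ with $|T|\geqslant2$ put $S/T=(S\setminus T)\cup\{\min T\}$. Then $E_S=E_{S/T}\times E_T$, and we write $x=(x',x'')$. As $x''$ is scaled to zero, a log-smooth $f$ has an asymptotic expansion $\Delta_Tf$ in terms of increasing weight in $x''$. When each term is a finite sum of products we write
\[
\Delta_Tf=\sum f'(x')\otimes f''(x'').
\]
A system of algebras is \emph{closed under expansions} if $f'$ and $f''$ can be taken in the system. Propagator algebras are closed under expansions by Taylor's formula. The map $\Delta_T$ commutes with derivatives. If $T$ and $T'$ are nested or disjoint, successive expansions in either order give the joint expansion in $t_T,t_{T'}$. One may also use a point of $T$ other than $\min T$ as the centre; the results are related by Taylor's formula in $x'$.

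We shall use two standard facts on modules over the Weyl algebra in characteristic zero \cite{Bj,C}.
\begin{itemize}
\item[(W1)] (Bernstein.) For polynomials $q_e$ and scalars $\alpha_e$, the module $k[x,q_e^{-1}]\prod q_e^{\alpha_e}$ is holonomic. Submodules, quotients and extensions of holonomic modules are holonomic. If $M$ is holonomic, then $M/\sum_{i>r}\di_iM$ is holonomic in $x_1,\dots,x_r$; for $r=0$ it is finite dimensional.
\item[(W2)] (Kashiwara.) If the coordinates $z^1,\dots,z^D$ act locally nilpotently on $M$, then $M=k[\di_z]\otimes M_0$, where $M_0$ is their common kernel. In particular $M=\sum_\mu\di_{z^\mu}M$ forces $M=0$.
\end{itemize}

\subsection{Renormalization maps}

A \emph{system of renormalization maps} on a propagator algebra $\cB$ consists of linear maps $R_S:\R\cB_S\to\mathcal D'(E_S)$, with $R_S=\mathrm{id}$ for $|S|=1$, subject to the following conditions \cite[Sect.~2.3]{N09}.
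\begin{itemize}
\item[(r1)] The maps commute with increasing relabellings of the points.
\item[(r2)] If $G$ has weight $a$, the scaling degree of $R_SG$ is at most $-a$.
\item[(r3)] The maps commute with multiplication by polynomials.
\item[(r4)] Let $\fP$ be a partition of $S$ into at least two blocks, and let $U_\fP\subset E_S$ be the open set where points of different blocks are distinct. If $G_T\in\cB_T$ and $\psi$ is a product of propagators joining different blocks, then
\[
R_S\Bigl(\psi\prod_{T\in\fP}G_T\Bigr)=\psi\prod_{T\in\fP}R_TG_T\quad\text{on }U_\fP .
\]
\end{itemize}
No continuity is assumed. We call the system \emph{symmetric} if it commutes with all relabellings, as is required in \cite{N09}. Since the cohomological equations single out the point $\min T$, it is convenient to impose symmetry afterwards (Corollary~\ref{co:sym}). Averaging any system over all orderings of $S$ gives a symmetric system. Indeed (r4) is preserved, because a uniformly distributed ordering of $S$ induces independent, uniformly distributed orderings of the blocks.

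\subsection{Finite part integrals}

We write $Sy$ for $S$ with one more point $y$, placed last. Let $h$ be log-smooth on $F_{Sy}$, and assume one of the following:
\begin{center}
(H)\ \ $h$ has a weight $a$ and $|S|\geqslant2$;\qquad\quad (C)\ \ $h$ has bounded support.
\end{center}
Choose a centre $c\in S$ and define
\[
\pi_yh=\Pf\int_{|y-x_j|>\epsilon\ (j\in S),\ \ |y-x_c|<1/\epsilon}h\,dy ,
\]
where $\Pf$ is the constant term of the expansion in $\epsilon^i\log^j\epsilon$. For $w\in V$, let $\res_j(h;w)$ and $\res_\infty(h;w)$ be the finite parts of the outward fluxes of $hw$ through the spheres $|y-x_j|=\epsilon$ and $|y-x_c|=1/\epsilon$.

For a two-point function $g$ put $\res(g;w)=\langle(w\cdot x)g\rangle$ if $g$ has weight $1-D$, and $\res(g;w)=0$ for other weights. When the expansions are sums of products, $\res_j$ is obtained by applying $\res$ to the second factor of $\Delta_{\{j,y\}}h$. In case (H), $\res_\infty$ is obtained by applying $\res$ to the first factor of $\Delta_Sh$, formed with centre $c$.

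\begin{lemma}\label{lm:fp}
{\rm(a)} The function $\pi_yh$ is log-smooth. It has weight $a+D$ in case {\rm(H)} and bounded support in case {\rm(C)}.

{\rm(b)} For a constant vector $v=(v_j)_{j\in Sy}$,
\[
\di_v\pi_yh=\pi_y\di_vh+\sum_{j\in S}\res_j(h;v_y-v_j)-\res_\infty(h;v_y-v_c).
\]

{\rm(c)} Let $T\subseteq S$. In case {\rm(H)} assume $T\neq S$, and $c\notin T$ or $c=\min T$. Then
\[
\Delta_T\pi_yh=(\pi_y\otimes1)\Delta_Th+(1\otimes\pi_y)\Delta_{Ty}h,
\]
where the integrals are taken termwise and the last one has centre $\min T$.
\end{lemma}

\begin{proof}
Part (b) follows by differentiating the cut-off integral, and the assertion on weights follows by rescaling $y$ and $\epsilon$. For the rest we may order $S$ so that $c=\min S$.

Fix a point of $\widehat F_S$ and its nest. Let $\chi$ be smooth, equal to $1$ near $0$ and supported in $[0,1)$. For $U$ a member of the nest or a singleton (for which $r_U=0$) put
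\[
\rho=|y-x_{\min U}|,\qquad u=\rho/r_{U^+},\qquad v=r_U/\rho,\qquad \chi_U=\chi(u/\eta)\chi(v/\eta),
\]
omitting the first factor for $U=S$. For small $\eta$, and near the chosen point, the $\chi_U$ have disjoint supports. The function $1-\sum\chi_U$ splits into pieces, one for each member $U$, on which $w=(y-x_{\min U})/r_U$ stays in a compact set away from the children of $U$. On such a piece $h$ is log-smooth in the coordinates of $\widehat F_S$ and smooth in $w$. Its integral is therefore log-smooth and can be expanded termwise.

On the support of $\chi_U$ use the nest on $Sy$ in which $Uy$ is inserted above $U$. Its coordinates are $u$, $v$, the direction of $y-x_{\min U}$, and the old coordinates other than $t_U=uv$. For a singleton there is no $v$, and the finite part of the integral over $u>\epsilon/r_{U^+}$ is computed by Taylor's formula in $u$. It is again log-smooth and can be expanded termwise. The same holds for $U=S$ in case (H): there $h$ is $\rho^a$ times a polynomial in $\log\rho$ with coefficients log-smooth in $v$, and we integrate over $v>\epsilon r_S$.

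Every remaining piece has the form $\Psi(t)=\int_0^\infty\psi(u,t/u)\,du/u$, where $t=t_U$ and $\psi(u,v)$ is log-smooth with compact support. The other coordinates are parameters. We claim that
\begin{equation}\label{eq:sal}
\Psi(t)\sim\sum_i\Pf\int_\epsilon^\infty\psi_i(u,t/u)\frac{du}u+\sum_i\Pf\int_0^{1/\epsilon}\psi^i(u,t/u)\frac{du}u ,
\end{equation}
where $\psi_i$ and $\psi^i$ are the terms of weight $i$ in the expansions of $\psi$ as $v\to0$ and as $u\to0$. Fix $m$. Let $p,q$ denote monomials $u^i\log^ju$, $v^i\log^jv$ with $i\leqslant m$, and put $m'=m+\frac12$. By Taylor's formula $\psi$ is a finite sum of terms of the types
\[
\chi(u)p(u)\chi(v)q(v),\qquad \chi(u)p(u)\,O(v^{m'}),\qquad O(u^{m'})\,\chi(v)q(v),\qquad O(u^{m'}v^{m'}).
\]
For the first type and small $t$ we have $\chi(u)\chi(t/u)=\chi(u)+\chi(t/u)-1$, and $\Pf\int_\epsilon^{1/\epsilon}p(u)q(t/u)\,du/u=0$. Hence (\ref{eq:sal}) holds exactly. For the second type, replacing $\chi(u)$ by $1$ costs $O(t^{m'})$ and gives the asserted term. The third type is symmetric to the second, and the fourth contributes $O(t^{m'}\log t)$. These estimates are stable under $t\di_t$ and under derivatives in the parameters, and the powers of $\log t$ are bounded independently of $m$. By Borel's lemma $\Psi$ is log-smooth. This proves (a).

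For (c) take the nest $\{S,T\}$ and keep the coordinates other than $t_T$ fixed. We may rescale $u$ and $v$ so that $u=\rho$. The piece belonging to the member $T$, the pieces belonging to the singletons in $T$, and the second sum in (\ref{eq:sal}) add up to $(1\otimes\pi_y)\Delta_{Ty}h$. The other pieces and the first sum add up to $(\pi_y\otimes1)\Delta_Th$.
\end{proof}

\subsection{The differential extension}

For $|S|\geqslant2$ let $\cA^k_S$ be the rational span of the functions
\[
\pi_{y_1}\cdots\pi_{y_l}G,\qquad l\leqslant k,\quad G\in\cL_{Sy_1\dots y_l},
\]
with all choices of centres. Put $\cA_S=\bigcup_k\cA^k_S$. Let $\cP$ be the set of constant functions in $\cA_2$, and put $\cA_S=\cP$ for $|S|=1$.

Removing a small ball around a regular point does not change a finite part, and a factor independent of $y$ passes through $\pi_y$. Hence $\cA^k_{S'}\subseteq\cA^k_S$ for $S'\subseteq S$, and $\cA^k_S\cA^l_S\subseteq\cA^{k+l}_S$. So $\cA_S$ is a $\cP$-algebra of countable dimension over $\Q$. It is graded by weight, stable under relabellings, and consists of log-smooth functions. Each of its elements spans a finite dimensional space under rotations.

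\begin{proposition}\label{pr:A}
The spaces $\cA^k$ are stable under derivatives, and under the residues $\res_j$, $\res_\infty$ with rational $w$. The terms of $\Delta_T\cA^k_S$ lie in $\sum_{a+b=k}\cA^a_{S/T}\otimes\cA^b_T$. If $g\in\cA_2$ has weight $0$, then $\langle g\rangle\in\cP$. Finally, $\cA_S$ is a union of holonomic modules over the rational Weyl algebra.
\end{proposition}

\begin{proof}
The assertions on derivatives and expansions hold for $k=0$. Assume them up to $k$, and let $g\in\cA_2^b$, $b\leqslant k$, have weight $0$. The function
\begin{equation}\label{eq:g0}
g_0=\sum_i\frac{(-\log|x|)^i}{i!}\,\Eu^ig\ \in\cA_2^b
\end{equation}
is homogeneous and equals $g$ on the unit sphere. It is a finite sum of spherical harmonics. Its constant component $\langle g\rangle$ is obtained by applying a rational polynomial in $|x|^2\sum\di_\mu^2$, so it lies in $\cA^b_2$. It follows that residues of elements of $\cA^k$ lie in $\cA^k$. Lemma~\ref{lm:fp}(b) now gives
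\begin{equation}\label{eq:cong}
\di_v\pi_yh-\pi_y\di_vh\in\cA^k\qquad(h\in\cA^k,\ v\text{ rational}),
\end{equation}
so $\cA^{k+1}$ is stable under derivatives. Lemma~\ref{lm:fp}(c) gives its expansions. If $c\in T$ we first take $c$ as the centre of $T$, and then return to $\min T$ by Taylor's formula. This completes the induction.

By (\ref{eq:cong}), $\cA^k_S/\cA^{k-1}_S$ is a sum of quotients of $\cL_{Sy_1\dots y_k}/\sum\di_{y_i^\mu}\cL_{Sy_1\dots y_k}$. Filtering $\cL$ by the degree in the logarithms, we obtain the last assertion from (W1).
\end{proof}

\section{Anomalies and cohomologies}\label{se3}

\subsection{Cohomological equations}

Let $\cB$ be a propagator algebra or the system $\cA$. Denote by $\fm^p_S$ the space of $p$-forms $A=\sum A_I\,dx^I$ on $E_S$ whose coefficients are linear maps $\R\cB_S\to\mathcal D'(E_S)$ commuting with polynomials. Put $dA=\sum_\xi dx^\xi\wedge[\di_\xi,A]$, where $x^\xi$ are linear coordinates. Let $\fg^p_S\subset\fm_S^p$ consist of the forms whose coefficients are of the type
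\begin{equation}\label{eq:delta}
Q(f)=\sum_r\frac{(-1)^{|r|}}{r!}\,q(x^rf)\,\delta^{(r)},
\end{equation}
with a functional $q$ that vanishes in weights greater than $p-N_S$.

The functional of $[\di_\xi,Q]$ is $-q\circ\di_\xi$. Thus $\fg_S^p$ is the space of functionals on $(N_S-p)$-forms with coefficients in $\R\cB_S$ that vanish in positive weights. Up to sign, $d$ is the transpose of the de Rham differential. Since the de Rham complex is a direct sum over the weights, an element of $\fg^1_S$ is \emph{closed if and only if it vanishes on exact forms, and exact if and only if it vanishes on closed forms}.

Let $\fm$ and $\fg$ be the spaces of families $(A_S)$ that commute with increasing relabellings; in $\fg$ we take $|S|\geqslant2$. We call $A_n$ the component of order $n$. For $A\in\fm$ and $X\in\fg$ define
\[
(A\circ X)_S(f)=\sum_{T\subseteq S,\ |T|\geqslant2}\ \sum A_{S/T}(f')\wedge X_T(f''),\qquad \Delta_Tf=\sum f'\otimes f'',
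\]
with $\Delta_Sf=1\otimes f$. Distributions are multiplied here by the tensor product. The sum is finite, $\fg\circ\fg\subseteq\fg$, and $d$ obeys the graded Leibniz rule. In $(A\circ X)\circ Y$ the two subsets are nested or disjoint, and the nested pairs add up to $A\circ(X\circ Y)$. Hence
\begin{equation}\label{eq:prelie}
(A\circ X)\circ Y-A\circ(X\circ Y)\quad\text{is graded symmetric in }X,Y.
\end{equation}

We say that $\gamma\in\fg^1$ is the \emph{renormalization cocycle} of $R$ if
\begin{equation}\label{eq:anom}
dR=R\circ\gamma .
\end{equation}
In \cite{N09} the cocycles are introduced through auxiliary primary renormalization maps, and (\ref{eq:anom}) is the content of Sect.~3.1 and Lemma~3.10 there. We take it as the definition. As $(R\circ X)_n$ equals $X_n$ plus terms involving lower orders of $X$, the map $X\mapsto R\circ X$ is injective. So $\gamma$ is unique. Applying $d$ to (\ref{eq:anom}) and using (\ref{eq:prelie}) gives Nikolov's \emph{cohomological equations}
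\begin{equation}\label{eq:MC}
d\gamma+\gamma\circ\gamma=0 .
\end{equation}
The $n$th equation expresses $d\gamma_n$ through $\gamma_2,\dots,\gamma_{n-1}$. We write $\Gamma_{n;\xi}$ for the functional (\ref{eq:delta}) of the coefficient of $dx^\xi$ in $\gamma_n$.

Let $\cH_n$ be the space of homogeneous elements of $\cL_n$ of weight $-N$. An amplitude $G\in\R\cH_n$ is \emph{primitive} if it is locally integrable on $E_n\setminus\{0\}$. Equivalently, its residue
\[
\Res G=\Bigl\langle\int G\,dx_3\cdots dx_n\Bigr\rangle\qquad(\text{mean over }|x_{12}|=1)
\]
converges absolutely. For any $\gamma\in\fg^1$ put $\varrho_\gamma(G)=\sum_\xi\Gamma_{n;\xi}(x^\xi G)$. We call $\gamma$ \emph{normalized} if $\varrho_\gamma(|x_{12}|^{-D})=1$ in order $2$. We call it \emph{positive} if $\varrho_\gamma(G)\geqslant0$ for every nonnegative primitive $G$, in every order.

\begin{theorem}\label{th:main}
Let $D\geqslant2$ and let $\cB$ be a propagator algebra. Every system of renormalization maps on $\cB$ has a cocycle. For $\gamma\in\fg^1$ on $\cB$ the following are equivalent:
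\begin{itemize}
\item[\rm(i)] $\gamma$ is the cocycle of a system of renormalization maps;
\item[\rm(ii)] $\gamma$ is the restriction of a normalized solution of {\rm(\ref{eq:MC})} on $\cA$;
\item[\rm(iii)] $\gamma$ is the restriction of a normalized positive solution of {\rm(\ref{eq:MC})} on $\cL$.
\end{itemize}
In particular, the renormalization cocycles on $\cL$ are exactly the normalized positive solutions.
\end{theorem}

The proof occupies the next four subsections.

\subsection{De Rham cohomologies of the extension}

Let $\omega=|x|^{-D}\iota_\Eu\,d^Dx$, and let $\omega_{jk}$ be its pullback by $x_k-x_j$.

\begin{theorem}\label{th:dR}
{\rm(a)} For $|S|\geqslant1$, the de Rham cohomology of $\cA_{Sy}$ in the variable $y$ is the free $\cA_S$-module on $1$ and the forms $\omega_{jy}$, $j\in S$.

{\rm(b)} $H^*(\cA_n)\cong\cP\otimes H^*(F_n;\Q)$ and $H^*(\R\cA_n)\cong H^*(F_n;\R)$. In particular $H^{N-1}$ vanishes for $n>2$, and it is spanned by $\omega$ for $n=2$.

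{\rm(c)} $\cA$ is the smallest system of weight-graded differential algebras of log-smooth functions that contains $\cL$, is closed under expansions and satisfies {\rm(a)}.
\end{theorem}

We begin with a remark on $\cL_n$. Call a form \emph{basic} if it is homogeneous of weight $0$ and killed by $\iota_\Eu$. By Cartan's formula the de Rham complex is acyclic in nonzero weights. In weight $0$ it is the tensor product of the basic forms with $\Q[\ell,d\ell]$, where $\ell=\log|x_{12}|$. Hence \emph{the basic forms compute the cohomology of $\cL_n$}.

For $n=2$ the basic forms are rotation-finite forms on the sphere. The Casimir operator of the rotations acts on them semisimply and is null-homotopic. Its kernel consists of the invariant forms. Thus $H^*(\cL_2)=\Q\oplus\Q\omega$.

\begin{proof}[Proof of Theorem~\ref{th:dR}]
(a) Put $M=\cA_{Sy}$ and $M_1=\sum_j\cA_S\cdot\cL_2(y-x_j)$. Define operators on $M$ by
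\[
(K_\mu f)(y)=\pi_z\bigl(K^\mu(y-z)f(z)\bigr),
\]
with a centre $c\in S$. Apply Lemma~\ref{lm:fp}(b) to a vector that moves $y$ alone. Only the residue at $z=y$ contributes, and we get $\sum_\mu\di_\mu K_\mu f=f$.

Now apply it to a vector that moves $y$ and $z$ together. It expresses $[\di_\lambda,K_\mu]f$ through residues at $z=x_j$ and $z=\infty$. We compute them by the Taylor expansion of $K(y-z)$. The former are finite combinations of derivatives of $K(y-x_j)$, and the latter is a polynomial in $y-x_c$. The coefficients are residues of elements of $M$, so they lie in $\cA_S$. Therefore $[\di_\lambda,K_\mu]f\in M_1$.

For a closed form $\alpha$ in $y$ we obtain
\[
d\sum_\mu\iota_\mu K_\mu\alpha=\alpha-\sum_\mu\iota_\mu\,dK_\mu\alpha\equiv\alpha
\]
modulo forms with coefficients in $M_1$. So $H^*(M_1)\to H^*(M)$ is onto. An element of $\R\cL_2$ which is smooth at $0$ is a polynomial. Hence the quotient of $M_1$ by its polynomials in $y$ is $\bigoplus_j\cA_S\otimes(\cL_2/\Q[x])$. The polynomial Poincar\'e lemma and the computation of $H^*(\cL_2)$ show that $H^*(M_1)$ is generated by $1$ and the $\omega_{jy}$. These classes are independent in $H^*(M)$, as one sees by integrating over small spheres. The same proof applies to $\R\cA$.

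(b) Filter the de Rham complex of $\cA_{Sy}$ by the form degree along $E_S$. The forms $1,\omega_{jy}$ are closed on $F_{Sy}$. By (a), multiplication by them gives a quasi-isomorphism from $|S|+1$ shifted copies of the de Rham complex of $\cA_S$. By induction $H^*(\cA_n)$ is free over $\cP$ on the products $\prod_{k\in I}\omega_{j_kk}$, where $I\subseteq\{2,\dots,n\}$ and $j_k<k$. This is the usual basis of $H^*(F_n)$ \cite{FH}. Its top degree $(D-1)(n-1)$ is less than $N-1$ for $n>2$.

(c) Let $\mathcal C$ be another such system, and let $g\in\mathcal C_2$ have weight $0$. With $g_0$ as in (\ref{eq:g0}) the form $g_0\omega$ is closed, so (a) shows that $\langle g\rangle$ is a constant of $\mathcal C$. Thus $\mathcal C$ is stable under residues. By (a), every $h\in\mathcal C_{Sy}$ is a divergence in $y$. By Lemma~\ref{lm:fp}(b), $\pi_yh$ is then a sum of residues. So $\mathcal C$ is stable under $\pi_y$ and contains $\cA$.
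\end{proof}

Let $I_{jk}$ be the ideal of polynomials generated by the components of $x_{jk}$.

\begin{lemma}\label{lm:kash}
Let $M$ be a quotient of $\cA_n$ or $\R\cA_n$ as a module over the rational Weyl algebra. If each element of $M$ is killed by a power of $\prod_{j<k}I_{jk}$, then $M=0$.
\end{lemma}

\begin{proof}
By Theorem~\ref{th:dR}(a), $M=\sum_\mu\di_{x_k^\mu}M$ for every $k$. We prove the assertion for the product over any set of pairs, by induction on the size of the set. The empty case is trivial. Choose a pair, and let $M'$ be the submodule of elements killed by a power of its ideal $I_{jk}$. The induction hypothesis applies to $M/M'$, so $M=M'$. Now (W2), with $z=x_k-x_j$, gives $M=0$.
\end{proof}

Recall that a distribution of finite order supported on the union of the diagonals is killed by a power of $\prod I_{jk}$ \cite[Theorem 2.3.3]{H}.

\subsection{Renormalization of the extension}

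A \emph{renormalization of $\cA$} is an element $R\in\fm^0$ on $\cA$ such that $R_1=\mathrm{id}$, $R_Sf=f$ on $F_S$, and (\ref{eq:anom}) holds for some $\gamma\in\fg^1$.

\begin{theorem}\label{th:bij}
The map $R\mapsto\gamma$ is a bijection from the renormalizations of $\cA$ onto the normalized solutions of {\rm(\ref{eq:MC})} on $\cA$. Their restrictions to a propagator algebra $\cB$ are exactly the systems of renormalization maps on $\cB$. For every primitive amplitude, $\varrho_\gamma(G)=\Res G$.
\end{theorem}

\begin{proof}
\emph{Step 1: injectivity.} Let $f$ have weight $a$. We claim that $R_Sf$ is a finite sum of distributions of weights $\geqslant a$. By (\ref{eq:delta}), the coefficients of $\gamma_T(f'')$ have weights at least the weight of $f''$ minus $1$. By induction on $|S|$, the distribution $[\Eu,R_S]f=\sum_\xi x^\xi(R\circ\gamma)_\xi f$ is then such a sum. Hence so is $(\Eu-a)^kR_Sf$ for large $k$, and the claim follows.

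In particular (r2) holds, and $R_Sf$ has finite order. Also $R_2K^\mu$ is the locally integrable function $K^\mu$, whose divergence is $\delta$. So $\gamma$ is normalized. Suppose that $R,R'$ have the same cocycle and agree below order $n$. Then $R_n-R_n'$ commutes with the Weyl algebra, and its values are supported on the diagonals. It vanishes by Lemma~\ref{lm:kash}.

\emph{Step 2: one renormalization.} For $f\in\R\cA_n$ and a test function $\varphi$ put
\[
R^0_nf[\varphi]=\pi_2\pi_3\cdots\pi_n(f\varphi),
\]
where $\pi_k$ integrates over $x_k$. Each integral, and each coefficient of an expansion in $\epsilon$, is a pointwise limit of a sequence of continuous functionals of $\varphi$. (The orders of the poles and logarithms are bounded independently of $\varphi$.) By the Banach--Steinhaus theorem $R^0_nf$ is a distribution. It extends $f$, and $R_n^0$ commutes with polynomials.

Put $h=f\varphi$. Then $[\di_v,R^0_n]f[\varphi]=-\pi_2\cdots\pi_n\di_vh$. Repeated use of Lemma~\ref{lm:fp}(b) turns this into
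\[
\sum_{j<k}\pi_2\cdots\pi_{k-1}\res_j\bigl(\pi_{k+1}\cdots\pi_nh;\,v_k-v_j\bigr),
\]
the residue being taken in $x_k$. Repeated use of Lemma~\ref{lm:fp}(c) gives
\[
\Delta_{\{j,k\}}\pi_{k+1}\cdots\pi_nh=\sum_{J\sqcup J'=\{k+1,\dots,n\}}(\pi_{J'}\otimes\pi_J)\,\Delta_{\{j,k\}\cup J}\,h .
\]
Each $T$ with $|T|\geqslant2$ arises exactly once as $\{j,k\}\cup J$. The integrations that remain in the first factor are those defining $R^0_{S/T}$. Moreover $\Delta_Th$ is the product of $\Delta_Tf$ with the Taylor series of $\varphi$ in $x''$. Comparing with (\ref{eq:delta}) we find $dR^0=R^0\circ\gamma^0$, where
\begin{equation}\label{eq:gamma0}
\sum_\xi v^\xi\,\Gamma^0_{n;\xi}(f)=\res\bigl(\pi_3\cdots\pi_nf;\,v_2-v_1\bigr)
\end{equation}
with all centres at $x_1$. This functional is concentrated in weight $1-N$, so $\gamma^0\in\fg^1$.

\emph{Step 3: changes of renormalization.} This step is an infinitesimal version of \cite[Sect.~2.6]{N09}. For $X\in\fg$ let $\widehat XA=(-1)^{|A||X|}A\circ X$, where $|\cdot|$ is the form degree. By (\ref{eq:prelie}) these operators form a graded Lie algebra, and $[d,\widehat X]=\widehat{dX}$. They raise the order, so their exponentials are defined. For $Q\in\fg^0_n$ we thus have
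\[
e^{\widehat Q}(d-\widehat\gamma)e^{-\widehat Q}=d-\widehat{\gamma'}\quad\text{with }\gamma'\in\fg^1.
\]
Equation (\ref{eq:anom}) reads $(d-\widehat\gamma)R=0$. Hence $R'=e^{\widehat Q}R$ is a renormalization of $\cA$ with cocycle $\gamma'$. Nothing changes below order $n$, while
\begin{equation}\label{eq:gauge}
R'_n=R_n+Q,\qquad \gamma'_n=\gamma_n+dQ .
\end{equation}

\emph{Step 4: surjectivity.} Let $\gamma'$ be a normalized solution, and suppose that the cocycle $\gamma$ of $R$ agrees with it below order $n$. Then $\gamma_n'-\gamma_n$ is closed. It vanishes on all closed forms, by Theorem~\ref{th:dR}(b) and, for $n=2$, by the normalization. So it is exact, and (\ref{eq:gauge}) removes it. Starting from $R^0$ and proceeding by induction we realize $\gamma'$; each order is changed only finitely often. By Step 1, every renormalization of $\cA$ is obtained from $R^0$ in this way.

\emph{Step 5: condition {\rm(r4)}.} If $\varphi$ is supported in $U_\fP$, then $\psi\varphi$ is a test function. So for $R^0$ it suffices to show that $R^0_S\prod G_T=\prod R^0_TG_T$. We test this on products of functions on the factors of $E_S=E_{S/\fP}\times\prod E_T$, where $S/\fP$ is the set of minima of the blocks. Integration over a non-minimal point of $T$ affects only the factor belonging to $T$. That factor has become a number before $x_{\min T}$ is integrated. This proves the identity.

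Next suppose that $R$ satisfies (r4), and put $R^t=e^{t\widehat Q}R$, so that $\frac d{dt}R^t=R^t\circ Q$. Assume (r4) for all $R^t$ in orders less than $|S|$. On $U_\fP$ only subsets $T'$ of a single block contribute to $R^t\circ Q$. In such a term apply (r4) to $R^t_{S/T'}$. Since $Q$ commutes with polynomials and its values are supported at $x''=0$, the Taylor series of $\psi$ can be summed back to $\psi$. We obtain on $U_\fP$
\[
(R^t\circ Q)_S\Bigl(\psi\prod_TG_T\Bigr)=\psi\sum_T(R^t\circ Q)_TG_T\prod_{U\ne T}R^t_UG_U .
\]
So the two sides of (r4) have the same derivative in $t$, and (r4) persists. By Step 4 every renormalization of $\cA$ restricts to a system of renormalization maps.

\emph{Step 6: all systems arise.} Let $R'$ be a system on $\cB$ which agrees below order $n$ with the restriction of $R$. The sets $U_\fP$ cover $E_n\setminus\{0\}$, so by (r4) the values of $Q=R'_n-R_n$ are supported at $0$. By (r3) and (r2), $Q$ has the form (\ref{eq:delta}) with $q=0$ in weights greater than $-N$. Extend $q$ to $\R\cA_n$, weight by weight, and apply (\ref{eq:gauge}). Induction on $n$ proves the claim.

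\emph{Step 7: residues.} If $f$ is locally integrable, all terms of $\Delta_Tf$ have weight greater than $-N_T$ in $x''$. Hence $(A\circ Q)f=0$ for $Q\in\fg^0$. As $R^0f=f$ by Fubini's theorem, Step 4 gives $Rf=f$ for every $R$. For primitive $G$ the functions $x^\xi G$ are locally integrable, and integration along rays gives
\[
\sum_\xi[\di_\xi,R_n](x^\xi G)=\sum_\xi\di_\xi(x^\xi G)=\Res G\cdot\delta .
\]
Compare this with (\ref{eq:anom}). In the term of a proper subset $T$ only the coordinates $x^\xi$ of $E_T$ occur. Then $x^\xi G''$ has weight greater than $1-N_T$, and the term vanishes. The remaining term is $\varrho_\gamma(G)\delta$.
\end{proof}

This proves the existence of cocycles and the implications (i)$\Leftrightarrow$(ii)$\Rightarrow$(iii) of Theorem~\ref{th:main}.

\subsection{Reduction to primitive amplitudes}

Fix $n\geqslant3$. For a pair $e\neq\{1,2\}$ put $z_e=(|x_e|/|x_{12}|)^\nu$. Let $\cJ$ be the algebra of elements of $\cO_n$ of weight $0$, and $\cJ_b$ its subalgebra of bounded functions. Thus $\cH_n=|x_{12}|^{-N}\cJ[\log z_e]$. We claim that
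\begin{equation}\label{eq:gen}
\cJ=\cJ_b[z_e^{\pm1}].
\end{equation}
For odd $D$ this is clear, since the vectors $x_e/|x_e|$ are bounded. For even $D$ let $x=x_{1j}$ and $y=x_{1k}$. After division by $|x_{12}|^2$, the entries of the matrices $xx^t$, $yy^t$ and $(x-y)(x-y)^t$ lie in the right hand side. The same then holds for $xy^t+yx^t$ and $x\cdot y$, and finally for $xy^t$, because
\[
|x|^2\,xy^t=xx^t(xy^t+yx^t)-(x\cdot y)\,xx^t .
\]

For a triple $\tau$ of points let $\phi_\tau\in\cJ_b$ be the product of the squared sines of the three angles of the triangle. Put
\[
\phi=\phi_{123}\quad(n=3),\qquad\qquad \phi=\sum_\tau\prod_{\tau'\neq\tau}\phi_{\tau'}\quad(n\geqslant4).
\]
By the law of sines, $\phi_\tau$ times the $\nu$th power of the ratio of two sides of $\tau$ is at most $1$. For $n\geqslant4$, any pair $e$ is joined to $\{1,2\}$ by a chain of distinct triangles avoiding a given one. Hence
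\begin{equation}\label{eq:phi}
\phi\,z_e^{\pm1}\in\cJ_b .
\end{equation}
It follows that for large $m$ the space $\cH_n^m=\phi^m|x_{12}|^{-N}\cJ_b[\log z_e]$ consists of primitive amplitudes. Let $\cH_n'$ be the span of the functions $\di_\xi G'$, with $G'\in\cL_n$ homogeneous of weight $1-N$. Finally let $\Phi=\prod z_e^{s_e}$, with indeterminates $s_e$.

\begin{lemma}\label{lm:red}
Let $G\in\cO_n$ have weight $-N$, and let $m\geqslant0$. There is an identity
\begin{equation}\label{eq:ibp}
b(s)\,G\Phi=\sum_ic_i(s)\,G_i\Phi+\sum_\xi\di_\xi(G'_\xi\Phi)
\end{equation}
with $b,c_i\in\Q[s]$, $b\neq0$, $G_i\in\phi^m|x_{12}|^{-N}\cJ_b$, and $G'_\xi\in\cO_n[s]$ of weight $1-N$. Consequently $\cH_n=\cH_n'+\cH_n^m$.
\end{lemma}

\begin{proof}
Let $\cN=\Q(s)\otimes\cO_n\Phi$, and let $H$ be the part of weight $-N$ in $\cN/\sum\di_\xi\cN$. By (W1) it is finite dimensional over $\Q(s)$. The substitution $s_e\mapsto s_e+1$, which multiplies $\Phi$ by $z_e$, commutes with derivatives. It defines a semilinear bijection $\sigma_e$ of $H$.

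Let $W_m\subseteq H$ be the span of the classes of $\phi^m|x_{12}|^{-N}\cJ_b\Phi$. These subspaces decrease, so they equal a fixed $W$ for large $m$. By (\ref{eq:phi}), $\sigma_e^{\pm1}W_{m+1}\subseteq W_m$, so $W$ is stable under all $\sigma_e^{\pm1}$. By (\ref{eq:gen}), for large $m$ it contains the class of every element of $\phi^m\cN$ of weight $-N$.

Now $\phi^m$ is a unit of $\cO_n$ times a nonzero homogeneous polynomial $p$. Choose a multiindex $r$ such that $\di^rp$ is a nonzero constant. For $u\in\cN$ we have $(\di^rp)u\equiv\pm p\,\di^ru$ modulo derivatives. Hence $W=H$, which proves (\ref{eq:ibp}).

Let $\lambda$ be a linear functional on $\cH_n$ vanishing on $\cH'_n+\cH^m_n$. Expand $\Phi=\exp\sum s_e\log z_e$ in (\ref{eq:ibp}) and apply $\lambda$. We get $b(s)\lambda(G\Phi)=0$ in $\Q[[s]]$, so $\lambda(G\Phi)=0$. The coefficients of the series $G\Phi$ span $\cH_n$, so $\lambda=0$.
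\end{proof}

\subsection{Positive solutions}

We now prove (iii)$\Rightarrow$(ii) in Theorem~\ref{th:main}. Let $\gamma'$ be a normalized positive solution on $\cL$. Suppose that the cocycle $\gamma$ of a renormalization of $\cA$ agrees with it on $\cL$ below order $n$. Then $c=\gamma_n'-\gamma_n$ is closed on $\cL_n$. It suffices to show that $c=dQ$. Indeed, we can then extend $Q$ to $\cA_n$, apply (\ref{eq:gauge}) and continue by induction.

For $n=2$ exactness follows from $H^{D-1}(\cL_2)=\Q\omega$ and the normalization. Let $n\geqslant3$. Every closed $(N-1)$-form is cohomologous to a basic one, that is, to $\iota_\Eu(G\,d^Nx)$ with $G\in\R\cH_n$. Up to sign, the value of $c$ on this form is
\[
\lambda(G)=\varrho_{\gamma'}(G)-\varrho_\gamma(G).
\]
For $G\in\cH_n'$ the form is exact, so $\lambda$ vanishes on $\cH'_n$. We must prove that $\lambda=0$.

\begin{lemma}\label{lm:meas}
There is a constant $\kappa$ such that $\lambda=\kappa\Res$ on $\cH_n^m$ for large $m$.
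\end{lemma}

\begin{proof}
Let $X$ be the set $\{\phi\neq0\}\subset F_n$ modulo positive dilations, and for even $D$ also modulo $x\mapsto-x$. By (\ref{eq:phi}) the sets $\{\phi\geqslant\eta\}$, $\eta>0$, are compact in $X$. Let $\cJ_0$ be the algebra of functions in $\R\cJ[\log z_e]$ that tend to zero at infinity on $X$. It contains $\phi\cJ_b[\log z_e]$. Take $\beta_0=\phi$ and $\beta_i=\phi^kg_i\in\cJ_0$, where the $g_i$ generate $\cJ$ and $k$ is large. The map $\beta$ embeds $X$ as a bounded, closed submanifold of the half-space $\{\beta_0>0\}$.

Fix a primitive amplitude $\mu=\phi^{m_0}|x_{12}|^{-N}$. For $g\in\cJ_0$ the amplitudes $(\sup|g|\pm g)\mu$ are nonnegative and primitive. Positivity of $\gamma'$ and $\gamma$ gives $|\lambda(g\mu)|\leqslant C\sup|g|$. By the Stone--Weierstrass and Riesz theorems, $g\mapsto\lambda(g\mu)$ is given by a finite signed measure on $X$. Homogeneous functions of weight $-N$ are densities on $X$, and $\Res$ is their integral. So we may write
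\[
\lambda(G)=\Res(\vartheta G)\qquad(G\in\cJ_0\mu),
\]
where $\vartheta$ is a generalized function on $X$ such that $\vartheta\mu$ is a finite measure.

The Lie derivative of a density along the vector field $v=x^\eta\di_\xi$ is $L_vG=\di_\xi(x^\eta G)$. It lies in $\R\cH'_n$ for $G\in\R\cH_n$. Take $G=\phi^lP(\beta)\mu$, with $P$ a polynomial and $l$ large. Then
\[
L_vG=\Bigl(h\,P(\beta)+\sum_ih_i\,(\di_iP)(\beta)\Bigr)\mu,
\]
with $h,h_i\in\cJ_0$ independent of $P$. Thus $\Res(\vartheta L_vG)=0$. By approximation in $C^1$ on a cube this holds for all smooth $P$, hence for all smooth densities $G$ with compact support in $X$. The fields $v$ span the tangent spaces of $X$. Therefore $\vartheta$ is locally constant.

For $n\geqslant4$, $\phi$ vanishes only where at least two triples are collinear. For $n=3$ it vanishes on a set of codimension $D-1$. So $X$ is connected and the lemma follows, unless $D=2$ and $n=3$.

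In that case $X$ has two components, exchanged by a reflection of the plane. In complex coordinates, the complexification of the module $\cN$ from Lemma~\ref{lm:red} is the tensor product of a holomorphic module and its conjugate. The cokernel of the derivatives on each factor is the generic twisted cohomology $H^1$ of the projective line minus three points, which has dimension one. Hence $H$ has dimension one, and the reflection $G\mapsto\bar G$ acts trivially on it. So $b(s)(G-\bar G)\Phi$ is a divergence for some $b\neq0$. Expanding in $s$ as in Lemma~\ref{lm:red}, we find that $\lambda$ is invariant under the reflection. Thus $\vartheta$ takes the same value on both components.
\end{proof}

It remains to show that $\kappa=0$. The quotient $\overline F_n$ of $\widehat F_n$ by dilations is a compact manifold with corners. Choose defining functions $\rho_U$ of its boundary faces. For $G\in\cO_n$ of weight $-N$, the density $G\Phi$ equals $\prod\rho_U^{a_U+l_U(s)}$ times a smooth density holomorphic in $s$. Here the $a_U$ are integers and the $l_U$ are nonzero linear forms. Treat the exponents as independent variables. By Taylor's formula the integral continues meromorphically, with poles only where an exponent is an integer. Stokes' formula holds without boundary terms for large exponents, hence identically. We obtain a meromorphic function $Z_G(s)$, which continues $\Res(G\Phi)$, and (\ref{eq:ibp}) gives
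\[
b\,Z_G=\sum_ic_i\,Z_{G_i}.
\]
For large $m$ the $Z_{G_i}$ are holomorphic at $0$. Applying $\lambda$ to (\ref{eq:ibp}) and using Lemma~\ref{lm:meas}, we get the identity of formal power series
\[
b(s)\,\lambda(G\Phi)=\kappa\sum_ic_i(s)\,Z_{G_i}(s).
\]
Suppose $\kappa\neq0$. Restrict both identities to a generic ray $s=ts^0$ with all $s^0_e>0$. Comparing orders of vanishing shows that $Z_G(ts^0)$ is bounded as $t\downarrow0$. But take
\[
G=\frac1{|x_{12}|^D}\prod_{k=3}^n\frac{|x_{12}|^\nu}{|x_{1k}|^D|x_{2k}|^\nu}.
\]
The integral $Z_G(ts^0)$ converges for small $t>0$, and it tends to $+\infty$ by Fatou's lemma. Hence $\kappa=0$. By Lemma~\ref{lm:red}, $\lambda=0$. This completes the proof of Theorem~\ref{th:main}.\qed

\medskip
The argument works order by order. It gives the following direct strengthening of \cite[Theorem 3.1]{N09}.

\begin{corollary}\label{co:sym}
Let $R$ be a system of renormalization maps on $\cL$ with cocycle $\gamma$, and let $n>2$. Let $\gamma_n'$ be any positive solution of the $n$th equation determined by $\gamma_2,\dots,\gamma_{n-1}$. Then $\gamma_n'-\gamma_n$ is exact, and $\gamma'_n$ belongs to a system that agrees with $R$ below order $n$. If $R$ is symmetric, this system can be chosen symmetric if and only if $\gamma_n'-\gamma_n$ is invariant under permutations.
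\end{corollary}

\begin{proof}
Only the last assertion is new. If $\gamma_n'-\gamma_n=dQ$ is invariant, replace $Q$ by its average over permutations and apply (\ref{eq:gauge}). Then average the resulting system over orderings, which does not change the orders up to $n$. Conversely, if both systems are symmetric, then $Q=R_n'-R_n$ is invariant, and so is $dQ$.
\end{proof}

\subsection{The ring of anomalies}

\begin{theorem}\label{th:ring}
{\rm(a)} The ring $\cP$ is the rational span of the residues $\Res G$ of the primitive amplitudes $G\in\cO_n$, $n\geqslant2$.

{\rm(b)} For every system of renormalization maps on $\cO$, the rational span of the numbers $\Gamma_{n;\xi}(G)$, $G\in\cO_n$, contains $\cP$.

{\rm(c)} There is a symmetric system on $\cL$ such that $\Gamma_{n;\xi}(G)\in\cP$ for all $G\in\cL_n$.
\end{theorem}

\begin{proof}
(a) Let $\cP'$ be the span of the residues. Proposition~\ref{pr:A} gives $\cP'\subseteq\cP$. For the converse we prove, by induction on $k$, that $\langle g\rangle\in\cP'$ for every $g\in\cA^k_2$ of weight $-D$. This suffices, since we may take $g$ to be a constant times $|x|^{-D}$. For $k=0$ the mean is rational.

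Let $n=k+2\geqslant3$ and $g=\pi G$, where $\pi=\pi_3\cdots\pi_n$. A factor $\log|x_{12}|$ passes through $\pi$ and vanishes on the unit sphere, so we may assume $G\in\cH_n$. By Lemma~\ref{lm:red} there are two cases. We use the coordinates $x_j-x_1$.

First let $G=\di_\xi G'$, with $G'$ homogeneous. If $x^\xi$ is an integration variable, then $g\in\cA_2^{k-1}$ by (\ref{eq:cong}). Otherwise put $g'=\pi G'$. By (\ref{eq:cong}), $g\equiv\di_\xi g'$ and $(\Eu+D-1)g'\equiv0$ modulo $\cA^{k-1}_2$. The divergence theorem gives
\[
\langle\di_\xi g'\rangle=\bigl\langle x^\xi|x|^{-2}(\Eu+D-1)g'\bigr\rangle ,
\]
and the induction hypothesis applies.

Now let $G\in\cH^m_n$ with $m$ large. Then $\langle g\rangle=\Res G$, and we must remove the logarithms. Each $\log z_e$ is a rational combination of terms
\[
\log\frac{|x_{ab}|}{|x_{ac}|}=\int K(x_a-y)\cdot\Bigl(\frac{y-x_b}{|y-x_b|^2}-\frac{y-x_c}{|y-x_c|^2}\Bigr)dy ;
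\]
this identity follows from $\operatorname{div}K=\delta$. The integrand belongs to $\cO$ and has weight $-D$. Its modulus is at most
\[
|x_{bc}|\,|y-x_a|^{1-D}\,|y-x_b|^{-1}\,|y-x_c|^{-1}.
\]
This bound is integrable in $y$, and its integral diverges only logarithmically as $x_a$ approaches $x_b$ or $x_c$. So the integral is at most $C(1+\sum_e|\log z_e|)$. Replace every logarithm in $G$ by such an integral over a new point. By (\ref{eq:phi}) and Fubini's theorem we obtain a primitive amplitude in some $\cO_{n'}$ with the same residue.

(b) This follows from (a) and the identity $\varrho_\gamma(G)=\Res G$ of Theorem~\ref{th:bij}.

(c) By (\ref{eq:gamma0}) and Proposition~\ref{pr:A}, $\Gamma^0$ maps $\cA$ to $\cP$. However, $R^0$ need not be symmetric. Let $\bar R$ be its average over orderings. Let $\cM_S$ be the rational span of the distributions
\[
R^0_{S/\fP}(f)\otimes\bigotimes_{T\in\fP,\ |T|\geqslant2}\delta_T^{(r_T)},\qquad f\in\cA_{S/\fP},
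\]
where $\fP$ runs over all partitions of $S$ and $\delta_T$ is the delta function on $E_T$. By (\ref{eq:anom}), $\cM_S$ is a module over $\cP$ and over the rational Weyl algebra. An element of $\cM_S$ supported at $0$ lies in $\cP[\di]\delta$. To see this, take a partition with the largest number of blocks among those that contribute, and restrict to a neighbourhood of a generic point of its diagonal.

We show by induction that $\cM_n$ is stable under permutations. Let $\cM'_n$ be the span of the terms in which some block is not a singleton. It is the Weyl module generated by the direct images of the spaces $\cM_{S/\{j,k\}}$ under the embeddings of the diagonals. By induction it is stable under permutations. By (\ref{eq:anom}), $R_n^0$ induces a homomorphism of Weyl modules $\cA_n\to\mathcal D'(E_n)/\cM'_n$. So does $\sigma R^0_n\sigma^{-1}$, for any permutation $\sigma$. Their difference takes values in classes of distributions of finite order supported on the diagonals. It vanishes by Lemma~\ref{lm:kash}. Hence $\cM_n$ is stable, and $\bar R_n(\cA_n)\subseteq\cM_n$.

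Let $\bar\gamma$ be the cocycle of $\bar R$ on $\cL$, and assume (c) below order $n$. For $G\in\cL_n$, equation (\ref{eq:anom}) shows that the coefficients of $\bar\gamma_n(G)$ lie in $\cM_n$. They are supported at $0$, so they lie in $\cP[\di]\delta$.
\end{proof}

\subsection{Concluding remarks}

The additional conditions in Theorem~\ref{th:main} are needed. Let $D=4$, so that $\zeta(3)\in\cP$ by the residue of the complete graph on four vertices. The cocycle $\gamma^0_2$ has rational values on $\cO_2$. If the cocycles below order $n$ are rational, the $n$th equation on $\cO_n$ is a solvable linear system with rational data, so it has a rational solution. If every solution were a cocycle, induction would produce a system with rational cocycles. This contradicts Theorem~\ref{th:ring}(b), since $\zeta(3)$ is irrational.

In \cite{N09} it is conjectured that in even dimensions the transcendental numbers in the beta functions are multiple zeta values. Theorem~\ref{th:ring} reduces the corresponding statement for the cocycles to one about convergent integrals. A subring of $\R$ containing $\Q$ contains the values of the cocycles on $\cO$ in some scheme if and only if it contains all primitive residues. (With the ordinary Lebesgue measure, $\Gamma_n$ is multiplied by the $(n-1)$th power of the area of the unit sphere.) For $D=4$ these residues include periods of $\varphi^4$ theory which are expected not to be multiple zeta values \cite{PS}. Proving this is a problem of transcendence theory, and we do not address it.

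Two further questions remain open here. The proof of the positivity criterion uses the logarithms in $\cL$, and we do not know whether positivity on $\cO$ alone, imposed in all orders, is sufficient. Also, we have treated only massless propagators on flat space, whereas the exactness criterion of \cite{N09} is stated for more general propagator algebras.

\end{document}
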